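\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\iu}{{\mathrm i}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hz}{\widehat{\zeta}}

\title{A short derivation of the law of particle tracks in detectors}
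\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quantum particle with a quadratic Hamiltonian is subjected to repeated Gaussian
measurements of its position. Ballesteros, Benoist, Fraas and Fr\"ohlich have shown that,
for every initial state, the outcomes have the law of a noisy classical trajectory whose
starting point is drawn from a Husimi distribution. We give a short proof of their theorem.
One Gaussian integral yields the characteristic functions of both sequences, and the two
exponents differ by a telescoping sum. The squeezing matrix appearing in the theorem is
read off from the stable subspace of a $2d\times 2d$ matrix. We also show that a stability
hypothesis, imposed in the original work to reconstruct the initial state from the track,
always holds.
\end{abstract}

\section{Introduction: The problem, earlier work, and the idea of the proof}\label{sec:intro}

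An $\alpha$-particle emitted in a spherically symmetric state draws a nearly straight line
in a cloud chamber. Explaining this within quantum mechanics is a problem going back to
\textit{Einstein}, \textit{Born} and \textit{Heisenberg}. Its best known treatment is the
perturbative one of \textit{Mott} \cite{Mott}; see \cite{FT} for the history.

\textit{Ballesteros, Benoist, Fraas} and \textit{Fr\"ohlich} \cite{BBFF} found a model in
which the law of the track can be determined exactly. In it, a linear symplectic evolution
alternates with unsharp Gaussian measurements of position. Their main result,
\cite[Theorem 2.2]{BBFF}, identifies the law of the outcomes with that of a classical
particle which receives independent Gaussian kicks and is observed with Gaussian errors.
The quantum state enters only through the law of the initial phase-space point.

The proof in \cite{BBFF} follows coherent states through the time-reversed dynamics.
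Brouwer's fixed-point theorem provides a shape of wave packet that this dynamics preserves.
The centers and norms of the packets are then computed, the recursion for the centers is
inverted, and a Jacobian is matched against the norms in a resolution of the identity. This
takes seven lemmas and a proposition (Sects.~3, 5, 6 and Appendices A, B of \cite{BBFF}).
We know of no other proof. The sequel \cite{BFF} treats more general models, but in a
semi-classical limit.

Here we prove the same theorem, under the same hypothesis, without propagating any wave
packet and without a fixed-point theorem. No result of \cite{BBFF} is used.

\subsection{Why the two laws agree}

After a Fourier transformation in its outcome, a Gaussian position measurement acts very
simply on the characteristic function of a quantum state: it shifts the argument and
multiplies by a Gaussian. The propagator only changes the argument linearly. Hence the
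characteristic function of the record is that of the initial state, evaluated at a single
point, times a Gaussian factor. The same is true of the classical process, with the
\textit{same} point. The theorem is therefore an equality between two quadratic forms.
They are sums over the time steps, and their difference telescopes, by
\begin{center}
\textit{the key identity:} Eq.~\eqref{key}, Sect.~\ref{sec:law}.
\end{center}

The tools are known ones. Records of repeated measurements have been studied through their
Fourier transforms since the work of Barchielli, Lanz and Prosperi \cite{BLP}. Our
Lemma~\ref{lem:fourier} and its iteration are special cases of the calculus of quasi-free
instruments \cite{DW,BW}. Its second part views the Husimi distribution as the result of
an unsharp position measurement followed by a sharp momentum measurement; see
\cite{Shito}. Completing the square in Lemma~\ref{lem:key} is the covariance update of the
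Kalman filter \cite{Kalman}. For backward filters of continuously monitored linear quantum
systems see \cite{WWD,LH}. Solving a Riccati equation by means of an invariant subspace is
classical in control theory \cite{Vaughan}, and a complex symmetric equation close to ours
is treated by elementary means in \cite{GKL}. Our contribution is to reduce the theorem to
identity \eqref{key}, and to deduce from that identity the stability hypothesis called
\textbf{AM} in \cite{BBFF}. There it is verified in special cases and left open in general.

\bigskip
\noindent
\textbf{Organization of the paper.}\\
Sect.~\ref{sec:model} contains the model and the statements. The proof of the main theorem
occupies Sects.~\ref{sec:law} and~\ref{sec:W}. The remaining two sections are not needed
for it. In Sect.~\ref{sec:estim} we derive the other three theorems of \cite{BBFF}, without
hypothesis \textbf{AM}, and in Sect.~\ref{sec:example} we specialize to a free particle.

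\section{The model, and statement of results}\label{sec:model}

Let $\bX,\bP$ be the position and momentum operators on $\mathcal H=L^2(\RR^d)$, with
$\hbar=1$. Points of the phase space $\Gamma=\RR^d\oplus\RR^d$ are written $\zeta=(\xi,p)$
and treated as column vectors. We put $[\zeta]:=\xi$ and
$\d\lambda(\zeta):=(2\pi)^{-d}\d\xi\,\d p$. A dot denotes the \textit{bilinear} product,
also for complex vectors. For a density matrix $\rho$ we write $\rho(A)=\tr(\rho A)$.

One time step of the unobserved motion is given by a real symplectic matrix $S$ and a
unitary operator $U$, with
\begin{equation}\label{U}
U^*\begin{pmatrix}\bX\\ \bP\end{pmatrix}U=S\begin{pmatrix}\bX\\ \bP\end{pmatrix},
\qquad S=\begin{pmatrix}S_{xx}&S_{xp}\\ S_{px}&S_{pp}\end{pmatrix}.
\end{equation}
Each step is preceded by a position measurement, described by a real $d\times d$ matrix
$\Sigma>0$ and the operators
\[
V_q:=\det(2\pi\Sigma)^{-1/4}\exp\big(-\tfrac14(\bX-q)\cdot\Sigma^{-1}(\bX-q)\big),
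\qquad q\in\RR^d .
\]
For an initial state $\rho$, the outcomes $\bQ_0,\dots,\bQ_n$ have the joint density
\begin{equation}\label{density}
\rho(A_n^*A_n),\qquad A_n:=UV_{q_n}\cdots UV_{q_0}.
\end{equation}
Since $\int V_q^2\,\d q=\mathbf 1$, these densities are consistent. They define the law,
$\PP_\rho$, of the record $(\bQ_n)_{n\ge0}$.

A \textit{squeezing matrix} is a complex symmetric $d\times d$ matrix $W$ with $\Im W>0$.
It determines a unit vector $g_W\in\mathcal H$ and coherent states $\ket{W,\zeta}$ by
\[
g_W(x):=\det(\pi^{-1}\Im W)^{1/4}\,\e^{\frac{\iu}{2}x\cdot Wx},\qquad
\ket{W,\zeta}(x):=\e^{\iu p\cdot x}g_W(x-\xi).
\]

\subsection{The main result}

\noindent\textbf{Assumption AW.} The block $S_{xp}$ is invertible.

\medskip
We set $\Lambda:=\frac12\Sigma^{-1}$ and consider the equation
\begin{equation}\label{riccati}
WS_{xx}-S_{px}=(S_{pp}-WS_{xp})(W-\iu\Lambda).
\end{equation}

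\begin{proposition}\label{prop:W}
Under Assumption \textbf{\textup{AW}}, Eq.~\eqref{riccati} has a symmetric solution $\hW$
with $\Im\hW>\Lambda$; equivalently, with $\Im\hW>0$ and $(2\Im\hW)^{-1}<\Sigma$.
\end{proposition}

\noindent\textbf{The classical process.} Given such a solution, define
\begin{equation}\label{K}
G:=(2\Im\hW)^{-1},\qquad \Delta:=\Sigma-G>0,\qquad
K:=\begin{pmatrix}\mathbf 1\\ \Re\hW\end{pmatrix}G\Delta^{-1}.
\end{equation}
Let $\zeta_0$ have the Husimi distribution $f_\rho\,\d\lambda$, where
$f_\rho(\zeta):=\bra{\hW,\zeta}\rho\ket{\hW,\zeta}$. Let $\eta_0,\eta_1,\dots$ be centered
Gaussian vectors with covariance $\Delta$, independent of one another and of $\zeta_0$.
Put
\begin{equation}\label{process}
\zeta_{n+1}:=S(\zeta_n-K\eta_n),\qquad \xi_n:=[\zeta_n].
\end{equation}

\begin{theorem}[{\cite[Theorem 2.2]{BBFF}}]\label{thm:main}
Suppose that \textbf{\textup{AW}} holds. For every density matrix $\rho$, the sequence
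$(\xi_n+\eta_n)_{n\ge0}$ has the law $\PP_\rho$. If $\rho(|\bX|)$ and $\rho(|\bP|)$ are
finite, then
\[
\EE_\rho(\bQ_n)=\left[S^n\begin{pmatrix}\rho(\bX)\\ \rho(\bP)\end{pmatrix}\right].
\]
\end{theorem}

\subsection{Recovering the initial state from the track}

\noindent\textbf{Assumption AS.} The spectrum of $S$ lies on the unit circle.

\medskip
Define matrices $R$ and $M$ by
\[
R:=K\Delta\Sigma^{-1},\qquad M\zeta:=S^{-1}\zeta-R\,[S^{-1}\zeta].
\]
Part (i) of the next theorem is hypothesis \textbf{AM} of \cite{BBFF}. Parts (ii)--(iv)
contain Theorems 2.4, 2.5 and 2.8 of that paper, where (i) is assumed.

\begin{theorem}\label{thm:estim}
Suppose that \textbf{\textup{AW}} holds. Then:
\begin{enumerate}
\item[(i)] The spectral radius of $M$ is less than $1$.
\end{enumerate}
If \textbf{\textup{AS}} holds as well, and $\rho,\tau$ are density matrices with $\tau$
strictly positive, then:
\begin{enumerate}
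\item[(ii)] The series $\hz_n:=\sum_{j\ge0}M^jR\,\bQ_{n+j}$ converge $\PP_\rho$-almost
surely, and $(\hz_n,\bQ_n-[\hz_n])_{n\ge0}$ has the same law as $(\zeta_n,\eta_n)_{n\ge0}$.
In particular, given $\hz_0$, the means of $\hz_n$ and $\bQ_n$ are $S^n\hz_0$ and
$[S^n\hz_0]$.
\item[(iii)] $\d\PP_\rho/\d\PP_\tau=f_\rho(\hz_0)/f_\tau(\hz_0)$, and $\ket{\hW,\hz_0}$ is
the maximum-likelihood estimator of the initial state.
\item[(iv)] In every state and in total variation, the positive operator-valued measures
\[
\frac{A_n^*A_n}{\tau(A_n^*A_n)}\,\d\PP_\tau\quad\text{converge to}\quad
\frac{\ket{\hW,\hz_0}\bra{\hW,\hz_0}}{f_\tau(\hz_0)}\,\d\PP_\tau .
\]
The image of the limit under $\hz_0$ is $\ket{\hW,\zeta}\bra{\hW,\zeta}\,\d\lambda(\zeta)$.
\end{enumerate}
\end{theorem}

\section{The characteristic function of the record}\label{sec:law}

For a positive trace-class operator $\rho$ and $z=(a,b)\in\RR^{2d}$, let
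\[
\chi(\rho,z):=\tr\big(\rho\,\e^{\iu(a\cdot\bX+b\cdot\bP)}\big).
\]
Then $|\chi(\rho,z)|\le\chi(\rho,0)=\tr\rho$, and \eqref{U} gives
$\chi(U\rho U^*,z)=\chi(\rho,S^tz)$. With a squeezing matrix $W$ we associate the
positive-definite quadratic form
\begin{equation}\label{c}
c_W(a,b):=(a+Wb)^*(2\Im W)^{-1}(a+Wb)=r\cdot(2\Im W)^{-1}r+\tfrac12\,b\cdot(\Im W)b,
\end{equation}
where $r=a+(\Re W)b$. We also write $V^W_q$ for multiplication by $\overline{g_W(x-q)}$,
so that $V_q=V_q^{\iu\Lambda}$.

\begin{lemma}\label{lem:fourier}
For every squeezing matrix $W$, positive trace-class operator $\rho$, $u\in\RR^d$ and
$z=(a,b)\in\RR^{2d}$,
\begin{align}
\int\e^{\iu u\cdot q}\,\chi\big(V^W_q\rho\,(V^W_q)^*,z\big)\,\d q
&=\e^{-\frac12c_W(u,b)}\,\chi\big(\rho,(a+u,b)\big),\label{meas}\\
\int\e^{\iu z\cdot\zeta}\,\bra{W,\zeta}\rho\ket{W,\zeta}\,\d\lambda(\zeta)
&=\e^{-\frac12c_W(z)}\,\chi(\rho,z).\label{husimi}
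\end{align}
\end{lemma}

\begin{proof}
By the spectral decomposition of $\rho$, we may take $\rho=\ket\psi\bra\psi$. Then
\[
\chi(\rho,z)=\int\e^{\iu a\cdot x}\,\overline{\psi(x-b/2)}\,\psi(x+b/2)\,\d x .
\]
Replacing $\psi$ by $V^W_q\psi$ multiplies the integrand by
\[
g_W(y-b/2)\,\overline{g_W(y+b/2)}
=|g_W(y)|^2\,\e^{-\iu y\cdot(\Re W)b-\frac14b\cdot(\Im W)b},\qquad y:=x-q .
\]
Here $|g_W|^2$ is the centered Gaussian density with covariance $(2\Im W)^{-1}$. So the
integral of this factor against $\e^{\iu u\cdot q}\d q=\e^{\iu u\cdot x}\e^{-\iu u\cdot y}\d y$
is $\e^{\iu u\cdot x}\e^{-c_W(u,b)/2}$. Fubini's theorem gives \eqref{meas}.

For fixed $\xi$, the function $p\mapsto(2\pi)^{-d/2}\langle W,\zeta|\psi\rangle$ is the
Fourier transform of $V^W_\xi\psi$. The integral over $p$ in \eqref{husimi} therefore equals
$\e^{\iu a\cdot\xi}\chi\big(V^W_\xi\rho\,(V^W_\xi)^*,(0,b)\big)$, and the integral over
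$\xi$ is an instance of \eqref{meas}. (The case $z=0$ shows that the Husimi distribution has
mass $\tr\rho$, which justifies integrating in this order.)
\end{proof}

To make use of Eq.~\eqref{riccati}, we restate it geometrically. For vectors $v=(v_x,v_p)$
and $w$ in $\CC^{2d}$, and any $d\times d$ matrix $W$, put
\[
\omega(v,w):=v_x\cdot w_p-v_p\cdot w_x,\qquad h(v):=\Im(\overline{v_x}\cdot v_p),\qquad
L_W:=\{(x,Wx):x\in\CC^d\}.
\]
Being real and symplectic, $S$ preserves $\omega$ and $h(v)=\omega(\overline v,v)/2\iu$. If
$W$ is symmetric, then $h(x,Wx)=x^*(\Im W)x$. Applying $S$ to $(x,(W-\iu\Lambda)x)$ shows
that
\begin{equation}\label{geom}
W\text{ solves \eqref{riccati}}\quad\Longleftrightarrow\quad S\,L_{W-\iu\Lambda}=L_W .
\end{equation}

\begin{lemma}\label{lem:key}
Let $\hW$ be as in Proposition~\ref{prop:W}. Let $z\in\RR^{2d}$ and $u\in\RR^d$, and write
$(a,b):=S^tz$ and $y:=u-K^tS^tz$. Then
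\begin{equation}\label{key}
c_{\hW}(z)+c_{\iu\Lambda}(u,b)=c_{\hW}(a+u,b)+y\cdot\Delta y .
\end{equation}
\end{lemma}

\begin{proof}
For any squeezing matrix $W$, the Cauchy--Schwarz inequality gives
\[
c_W(z)=\max_{0\ne v\in L_W}\frac{|z\cdot v|^2}{2h(v)} .
\]
Since $S$ preserves $h$, it follows from \eqref{geom} that
$c_{\hW}(z)=c_{\hW-\iu\Lambda}(a,b)$.

Now insert the second expression in \eqref{c} into \eqref{key}, with $r:=a+(\Re\hW)b$. The
terms $\frac12b\cdot(\Im W)b$ cancel, because the imaginary parts of $\hW-\iu\Lambda$ and
$\iu\Lambda$ add up to that of $\hW$. By \eqref{K}, $y=u-\Delta^{-1}Gr$. It remains to check
that
\[
r\cdot(G^{-1}-\Sigma^{-1})^{-1}r+u\cdot\Sigma u
=(r+u)\cdot G(r+u)+(u-\Delta^{-1}Gr)\cdot\Delta(u-\Delta^{-1}Gr).
\]
On the right side the mixed terms cancel. The coefficient of $u$ is $G+\Delta=\Sigma$. That
of $r$ is $G+G\Delta^{-1}G=\Sigma\Delta^{-1}G$, whose inverse is
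$G^{-1}(\Sigma-G)\Sigma^{-1}=G^{-1}-\Sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u_0,\dots,u_n\in\RR^d$. Starting from $z_{n+1}:=0$, define, for $k=n,\dots,0$,
\[
(a_k,b_k):=S^tz_{k+1},\qquad z_k:=(a_k+u_k,b_k),\qquad y_k:=u_k-K^tS^tz_{k+1}.
\]

\textit{The quantum record.} Let $\rho_0:=\rho$ and
$\rho_{k+1}:=UV_{q_k}\rho_kV_{q_k}U^*$. The density \eqref{density} is
$\tr\rho_{n+1}=\chi(\rho_{n+1},z_{n+1})$. By \eqref{meas},
\[
\int\e^{\iu u_k\cdot q_k}\chi(\rho_{k+1},z_{k+1})\,\d q_k
=\e^{-\frac12c_{\iu\Lambda}(u_k,b_k)}\chi(\rho_k,z_k).
\]
Integrating over $q_n,\dots,q_0$ in turn, we obtain
\begin{equation}\label{quantum}
\EE_\rho\,\e^{\iu\sum_ku_k\cdot\bQ_k}
=\chi(\rho,z_0)\exp\Big(-\frac12\sum_{k=0}^nc_{\iu\Lambda}(u_k,b_k)\Big).
\end{equation}

\textit{The classical record.} By \eqref{process},
\[
u_k\cdot(\xi_k+\eta_k)=z_k\cdot\zeta_k-z_{k+1}\cdot\zeta_{k+1}+y_k\cdot\eta_k .
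\]
The sum over $k$ is $z_0\cdot\zeta_0+\sum_ky_k\cdot\eta_k$. By independence and
\eqref{husimi},
\begin{equation}\label{classical}
\EE\,\e^{\iu\sum_ku_k\cdot(\xi_k+\eta_k)}
=\chi(\rho,z_0)\exp\Big(-\frac12c_{\hW}(z_0)-\frac12\sum_{k=0}^ny_k\cdot\Delta y_k\Big).
\end{equation}

\textit{Comparison.} Lemma~\ref{lem:key} says that
\[
c_{\iu\Lambda}(u_k,b_k)=c_{\hW}(z_k)-c_{\hW}(z_{k+1})+y_k\cdot\Delta y_k .
\]
Summing over $k$, we see that \eqref{quantum} and \eqref{classical} coincide. Thus the two
sequences have the same finite-dimensional distributions, and hence the same law.

\textit{The means.} By \eqref{husimi} with $b=0$, the law of $\xi_0$ is the spectral
measure of $\bX$ in the state $\rho$, convolved with a centered Gaussian. With $a=0$ we get
the same statement for the momentum component of $\zeta_0$ and $\bP$. Under the moment
assumption, $\zeta_0$ is therefore integrable, with mean $(\rho(\bX),\rho(\bP))$. The
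$\eta_k$ are centered, so $\EE(\xi_n+\eta_n)=[S^n\,\EE\zeta_0]$.
\end{proof}

\section{The squeezing matrix as a stable subspace}\label{sec:W}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Define a linear map on $\CC^{2d}$ by $Tv:=S(v_x,\,v_p-\iu\Lambda v_x)$. By \eqref{geom},
$W$ solves \eqref{riccati} if and only if $TL_W=L_W$. Since $\Lambda$ is real and symmetric,
$T$ preserves $\omega$, and
\begin{equation}\label{loss}
h(v)-h(Tv)=v_x^*\Lambda v_x .
\end{equation}
If $v_x=0$, then $(Tv)_x=S_{xp}v_p$. Hence, by \textbf{AW},
\begin{equation}\label{obs}
(T^nv)_x=0\ \text{ for all }n\ge0\quad\Longrightarrow\quad v=0 .
\end{equation}

If $Tv=\mu v$ with $|\mu|=1$, then $v_x=0$ by \eqref{loss}, and so $v=0$ by \eqref{obs}.
Thus $T$ has no eigenvalue on the unit circle, and $\CC^{2d}=L^+\oplus L^-$, where
$TL^\pm=L^\pm$ and $T^n\to0$ on $L^\pm$ as $n\to\pm\infty$. As
$\omega(v,w)=\omega(T^nv,T^nw)$, the form $\omega$ vanishes on $L^+$ and on $L^-$. It is
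non-degenerate, so both spaces have dimension at most $d$, and therefore exactly $d$.

For $0\ne v\in L^+$, summing \eqref{loss} along the orbit and using \eqref{obs} gives
\[
h(v)=\sum_{n\ge0}(T^nv)_x^*\,\Lambda\,(T^nv)_x>0 .
\]
In particular $v_x\neq0$, so $L^+=L_{\hW}$ for some matrix $\hW$. This matrix solves
\eqref{riccati} because $TL^+=L^+$. It is symmetric because $\omega$ vanishes on $L^+$.
Finally, for $x\ne0$ and $v=(x,\hW x)$, Eq.~\eqref{loss} yields
$x^*(\Im\hW-\Lambda)x=h(Tv)>0$.
\end{proof}

The proof of the main theorem is now complete.

\medskip
\noindent\textbf{Remark.} Assumption \textbf{AW} is used only to obtain \eqref{obs}. The
premise of \eqref{obs} implies that $T^nv=S^nv$ for all $n\geq 0$. Hence
Proposition~\ref{prop:W} and both theorems remain true if \textbf{AW} is weakened to the
condition that $\zeta=0$ is the only point with $[S^n\zeta]=0$ for all $n\ge0$.

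\section{Estimation of the initial state and proof of Theorem~\ref{thm:estim}}\label{sec:estim}

\textit{(i)} Let $0\ne z=(a,b)\in\RR^{2d}$. Put $r:=a+(\Re\hW)b$ and
$u:=R^tz=\Sigma^{-1}Gr$. Then $S^tM^tz=(a-u,b)$, and
\[
K^tS^tM^tz=\Delta^{-1}G(r-u)=\Delta^{-1}(\Sigma-G)u=u .
\]
We apply Lemma~\ref{lem:key} with $M^tz$ in place of $z$. Since $y=0$, it gives
\[
c_{\hW}(M^tz)=c_{\hW}(z)-c_{\iu\Lambda}(u,b).
\]
Moreover $(u,b)\ne0$, for if $b=0$ then $u=\Sigma^{-1}Ga\ne0$. So $M^t$ is a strict
contraction in the norm $c_{\hW}^{1/2}$ on $\RR^{2d}$.

\medskip
\noindent\textit{(ii)} By Theorem~\ref{thm:main} we may realize the record as
$\bQ_n=\xi_n+\eta_n$. From \eqref{process},
\[
\bQ_n-[S^{-1}\zeta_{n+1}]=(\mathbf 1+G\Delta^{-1})\eta_n=\Sigma\Delta^{-1}\eta_n .
\]
Multiplied by $R$, the right side becomes $K\eta_n=\zeta_n-S^{-1}\zeta_{n+1}$. Hence
$\zeta_n=R\,\bQ_n+M\zeta_{n+1}$, and by iteration
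\[
\zeta_n=\sum_{j=0}^{m-1}M^jR\,\bQ_{n+j}+M^m\zeta_{n+m}.
\]
By \textbf{AS} and the Jordan normal form, $\|S^m\|$ grows at most polynomially. By the
Borel--Cantelli lemma, $|\eta_m|=O(m)$ almost surely. So
$\zeta_m=S^m\zeta_0-\sum_{k<m}S^{m-k}K\eta_k$ almost surely grows at most polynomially,
whereas $\|M^m\|$ decays exponentially by (i). Letting $m\to\infty$, we find that
$\hz_n=\zeta_n$ almost surely, which proves (ii).

\medskip
\noindent\textit{(iii)} We have $f_\tau>0$ everywhere. The law of
$(\zeta_0,\eta_0,\eta_1,\dots)$ for the state $\rho$ has density
$f_\rho(\zeta_0)/f_\tau(\zeta_0)$ with respect to the one for $\tau$. Since $\zeta_0=\hz_0$
is a function of the record, this is also $\d\PP_\rho/\d\PP_\tau$. As a function of $\rho$,
the quantity $f_\rho(\hz_0)$ attains its maximum, $1$, only at
$\rho=\ket{\hW,\hz_0}\bra{\hW,\hz_0}$.

\medskip
\noindent\textit{(iv)} By \eqref{density}, $\rho(A_n^*A_n)/\tau(A_n^*A_n)$ is the
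conditional expectation of $\d\PP_\rho/\d\PP_\tau$ under $\PP_\tau$, given
$\bQ_0,\dots,\bQ_n$. By L\'evy's martingale convergence theorem it tends to
$\d\PP_\rho/\d\PP_\tau$ in $L^1(\PP_\tau)$. In view of (iii), this is the claimed
convergence in total variation, and the limit measure in the state $\rho$ is $\PP_\rho$. By
(ii), its image under $\hz_0$ is $f_\rho\,\d\lambda$. \hfill$\square$

\section{An example: the free particle}\label{sec:example}

For a free particle of mass $m$ and a time step of unit length, $S(\xi,p)=(\xi+p/m,\,p)$,
and both \textbf{AW} and \textbf{AS} hold. If $\Lambda=\varepsilon\mathbf 1$, then
$\hW=w\mathbf 1$ solves \eqref{riccati}, where $w$ is the root of
\[
w^2-\iu\varepsilon w+\iu\varepsilon m=0
\]
with $\Im w>\varepsilon$. (This root exists by Proposition~\ref{prop:W} with $d=1$.) For a
spherically symmetric initial state, the Husimi density $f_\rho$ is rotation invariant. Each
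individual record nevertheless determines a point $\hz_0=(\xi,p)$. Given this point, the
outcomes are Gaussian, and their means lie on the straight line $n\mapsto\xi+np/m$.

\end{document}
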